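\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\Lb}{\underline L}
\newcommand{\dive}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The sharp lifespan of smooth 3-D compressible Euler flows generated by a vibrating body}
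\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown in [S. Klainerman, Q. Wang, S. Yang, P. Yu, Inevitable shock formation for 3-D compressible Euler flows, arXiv:2608.09843] that a compactly supported irrotational disturbance of size $\ve$ in a gas at rest has a lifespan $T_\ve$ for which $\ve\ln T_\ve$ tends to the constant of John and H\"ormander. Nonlinear acoustics has long predicted a law of the same kind for the sound radiated by a body that keeps vibrating with amplitude $\ve$. There the supply of energy never stops and the flow does not decay in time, and to our knowledge the prediction has remained formal. We prove it for every strictly convex body and every nontrivial smooth motion with bounded derivatives, without symmetry or non-degeneracy assumptions: $\ve\ln T_\ve\to\tau_0$, where $\tau_0$ is determined by the linear radiation field. If the motion is eventually periodic, we obtain the stronger estimate $ce^{\tau_0/\ve}\le T_\ve\le Ce^{\tau_0/\ve}$. The proof rests on a lossless local energy estimate for Neumann problems with non-decaying coefficients, on weighted estimates that are uniform in time, and on a contact transformation that removes the Burgers nonlinearity.

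\medskip\noindent
\textbf{Keywords.} Lifespan, compressible Euler equations, piston problem, radiation field, local energy estimate, contact transformation

\medskip\noindent
\textbf{2020 Mathematics Subject Classification.} 35L20, 35L72, 35Q31, 76Q05
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $\cO\subset\{x\in\R^3:|x|<1/2\}$ be a compact convex body which has the origin as an interior point and whose boundary is smooth with positive Gauss curvature. Put $\cK=\R^3\setminus\cO$, and let $\bn$ be the unit normal of $\p\cK$ pointing into $\cK$. The body is moved and deformed by the maps
\[
\Theta_t(x)=x+\ve\xi(t,x).
\]
Here $\ve>0$ is small, and $\xi\in C^\infty(\R\times\R^3;\R^3)$ is supported in $\{t\ge0,\ |x|\le1\}$ and is bounded together with each of its derivatives. No decay is assumed as $t\to+\infty$. We study the IBVP (initial boundary value problem) for the surrounding gas,
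\begin{equation}\label{Euler}
\left\{
\begin{aligned}
&\p_t\rho+\dive(\rho v)=0,\quad \rho(\p_tv+v\cdot\nabla v)+\nabla p(\rho)=0&&\text{in }\Theta_t(\cK),\\
&v(t,\Theta_t(x))-\ve\p_t\xi(t,x)\ \text{ is tangent to }\Theta_t(\p\cK)&&\text{for }x\in\p\cK,\\
&(\rho,v)=(1,0)&&\text{for }t\le0.
\end{aligned}
\right.
\end{equation}
The pressure $p$ is smooth, with $p'>0$ and $p'(1)=1$. We assume that the gas is genuinely nonlinear and that the motion is not purely tangential:
\begin{equation}\label{assume}
\beta:=1+\tfrac12p''(1)\ne0,\qquad \p_t\xi\cdot\bn\not\equiv0\ \text{ on }\R\times\p\cK.
\end{equation}
For a polytropic gas, $\beta=(\gamma+1)/2$. The lifespan $T_\ve$ is the supremum of those $T$ for which \eqref{Euler} has a solution on $\{t<T\}$ that is smooth up to the boundary and has $\rho>0$.

The linearization of \eqref{Euler} is
\begin{equation}\label{LWE}
\Box\phi_L=0\ \text{ in }\R\times\cK,\qquad \p_\bn\phi_L=\p_t\xi\cdot\bn\ \text{ on }\R\times\p\cK,\qquad \phi_L=0\ \text{ for }t\le0,
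\end{equation}
where $\Box=\p_t^2-\Delta$. For $u\in\R$ and $\omega\in\Sp$ we introduce its radiation field $F$, in the sense of Friedlander \cite{Fr}, and the quantities
\begin{equation}\label{def:F}
\begin{gathered}
F(u,\omega)=\lim_{r\to\infty}r\phi_L(u+r,r\omega),\qquad \Lambda=-\beta\,\p_u^2F,\\
\tau_0=\Big(\sup_{u,\,\omega}\Lambda\Big)^{-1},\qquad
\tau_\ve=\Big(\max_{u\le1/\ve,\ \omega}\Lambda\Big)^{-1}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{assume}. Then $0<\tau_0<\infty$, and there are constants $c,C>0$ such that for all small $\ve$,
\begin{equation}\label{lower}
T_\ve>c\,e^{\tau_0/\ve}.
\end{equation}
Moreover, $|\rho-1|+|v|\le C\ve|x|^{-1}$ for $t\le ce^{\tau_0/\ve}$.
\end{theorem}

\begin{theorem}\label{thm2}
Assume \eqref{assume}. There is a constant $C$ such that $T_\ve\le Ce^{\tau_\ve/\ve}$ for all small $\ve$. In particular,
\begin{equation}\label{limit}
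\lim_{\ve\to0+}\ve\ln T_\ve=\tau_0.
\end{equation}
If $\p_t\xi\cdot\bn|_{\p\cK}$ is periodic in $t$ for large $t$, then
\begin{equation}\label{twosided}
c\,e^{\tau_0/\ve}\le T_\ve\le C\,e^{\tau_0/\ve}.
\end{equation}
\end{theorem}

\begin{remark}
The existence of $F$ and the bounds on $\tau_0$ are proved in Proposition \ref{prop:F}. A body that comes to rest after a finite time is covered by \eqref{twosided}. Since smooth flows that start from a uniform state have constant entropy, both theorems also apply to the full Euler system.
\end{remark}

\begin{remark}
Let $\cO$ be the ball of radius $a$ about the origin, and let $\xi\cdot\bn$ be a function of $t$ which equals $\sin kt$ for large $t$. Then $\phi_L=F(t-r)/r$, and the periodic part of $F$ has amplitude $a^2k(1+k^2a^2)^{-1/2}$. Hence
\[
\tau_0\le\frac{\sqrt{1+k^2a^2}}{|\beta|a^2k^3},
\]
with equality unless the starting transient is steeper than the periodic wave. For $ka\gg1$ the corresponding exponent in \eqref{twosided} is close to $(|\beta|\,\mathrm{Ma}\,ka)^{-1}$, where $\mathrm{Ma}=\ve k$. This is the exponent in the classical formula for the shock formation distance of a spherical wave \cite{Bl}.
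\end{remark}

\begin{remark}
The upper bound is obtained by showing that a smooth flow cannot outlast the focusing of the outgoing characteristics in a certain shell. We do not describe the first singularity itself, which might occur outside that shell.
\end{remark}

\subsection{Previous results}

The table shows what is known about the lifespan for 3-D wave equations with quadratic terms that violate the null condition. Potential flow with $\beta\ne0$ belongs to this class.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
Problem & $T_\ve\ge e^{c/\ve}$ & Limit of $\ve\ln T_\ve$\\
\hline
Cauchy problem, localized data & \cite{JK,John87,Ho} & \cite{John85,Ho,Al2,KWYY}\\
\hline
Fixed obstacle, localized data & \cite{KSS,MS,KK} & \cite{Go08,Go09} (radial)\\
\hline
Persistently vibrating body & Theorem \ref{thm1} & Theorem \ref{thm2}\\
\hline
\end{tabular}
\end{center}

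$\bullet$ For the Cauchy problem, John \cite{John87} and H\"ormander \cite{Ho} bounded $\liminf\ve\ln T_\ve$ from below in terms of the radiation field. Their constant is sharp for radial solutions \cite{John85,Ho} and under Alinhac's non-degeneracy condition \cite{Al1,Al2}. The geometry of shock formation was developed in \cite{Ch,CM,Sp}. Building on \cite{CM}, Klainerman, Wang, Yang and Yu \cite{KWYY} recently proved the analogue of \eqref{limit} for all small compactly supported irrotational Euler data in $\R^3$. Their result is the closest one to ours without symmetry. It determines $\ln T_\ve$ up to $o(1/\ve)$, whereas the error in \eqref{twosided} is $O(1)$.

$\bullet$ Outside a fixed obstacle, almost global existence for quasilinear Dirichlet problems was proved in \cite{KSS,MS}. For the Neumann condition see \cite{LY} and the references in \cite[Section 1.2]{DHY}. Lower bounds in terms of an exterior radiation field were given by Katayama and Kubo \cite{KK} for 3-D semilinear equations, and by Ding, Hou and Yin \cite{DHY} for 2-D quasilinear equations. Godin found the asymptotic lifespan for radial Neumann problems \cite{Go08} and for radial Euler flows outside a ball at rest \cite{Go09}. All these works concern solutions of small total energy.

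$\bullet$ The steepening of diverging sound waves was described by Landau \cite{La}, Whitham \cite{Wh} and Blackstock \cite{Bl}. Yano and Inoue \cite{YI} treated non-radial vibrations of a sphere by perturbation expansions. These arguments are formal. We know of no earlier proof of \eqref{limit} for a motion that does not die out.

\subsection{Sketches of proofs}

The flow has a potential $\phi$. Far from the body, $V\approx r\p_t\phi$ should solve the Burgers equation $V_y+\beta VV_u=0$ in the variables $y=\ln r$, $u=t-r$, with data $\ve\p_uF$. That equation breaks down at $y=\tau_0/\ve$. The difficulty is that a periodic vibration radiates energy of order $\ve^2t$, which is exponentially large by that time. Also $\|\p^2\phi(t)\|_{L^\infty}$ stays of size $\ve$, so the usual energy inequality loses a factor $e^{C\ve t}$.

\medskip
\textbf{$\bullet$ A lossless estimate near the body}

Since the coefficients do not decay in time, no derivative may be lost in the local energy estimate. This differs from \cite{LY}, where the perturbation of the metric is $O(1/t)$. The Morawetz multiplier \cite{Mo} produces an indefinite boundary term under the Neumann condition. At tangential frequency $\lambda$ we therefore use a multiplier that vanishes on the boundary and rises over a large multiple of the distance $\lambda^{-2/3}$, which is the Airy scale of diffraction theory \cite{Ta76}.

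\medskip
\textbf{$\bullet$ Estimates that are uniform in time}

The highest derivatives are measured with a weight that decays both in $r$ and into the past. Such a weight is unfavorable for incoming waves. We compensate by commuting with $r(\p_t+\p_r)$, which produces a damping term, as in the $r^p$ method \cite{DR,Mos}. Low derivatives are estimated pointwise. As in \cite{HYY,DHY}, this step uses local energy decay together with the divergence form of the nonlinearity.

\medskip
\textbf{$\bullet$ A contact transformation}

For the upper bound we unfold the characteristics, as Alinhac does in \cite{Al1}, but by an explicit transformation of hodograph type. The new unknown solves one second order equation, and its linearization loses no derivatives. The collapse of the characteristics contributes a term of favorable sign to the energy identity, a fact familiar from \cite{Ch}.

\medskip
Section \ref{sec2} reduces \eqref{Euler} to a fixed domain and collects basic estimates. Section \ref{sec3} deals with the radiation field and Section \ref{sec4} with linear energy estimates. The two theorems are proved in Sections \ref{sec5} and \ref{sec6}.

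\medskip\noindent
\textbf{Notations:}
\begin{itemize}
\item $r=|x|$, $\omega=x/r$, $u=t-r$, $y=\ln r$, $\hat\omega=(1,-\omega)$ and $\p=(\p_t,\nabla)$. Repeated indices $i,j$ are summed over all four variables.
\item $d(x)=\operatorname{dist}(x,\cO)$, and $\bn$ is extended to $\cK$ as $\nabla d$.
\item $\cK_a=\cK\cap\{r\le a\}$. For a given $T$, $\cM=(-\infty,T]\times\cK$ and $\cM_a=(-\infty,T]\times\cK_a$.
\item $\chi_{[a,b]}(s)=\chi(\frac{s-a}{b-a})$, where $\chi$ is smooth and nondecreasing, $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. The argument is $r$ unless another one is shown.
\item $L=\p_t+\p_r$, $\Lb=\p_t-\p_r$ and $R=rL$. The rotation fields are denoted by $\Omega$, and $\bar\p=(L,r^{-1}\Omega)$. In the coordinates $(u,y,\omega)$ one has $\p_t=\p_u$ and $R=\p_y$.
\item $Z=\{\p_t,R,\Omega\}$ and $\Gamma=\{\p,\Omega\}$. We set $|f|_k=\sum_{|I|\le k}|Z^If|$ for $r\ge1$, and $|f|_k=\sum_{|I|\le k}|\p^If|$ for $r<1$.
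\item Constants never depend on $\ve$ or $T$.
\end{itemize}

\section{Preliminaries}\label{sec2}

\subsection{Reduction to a fixed domain}

Smooth solutions of \eqref{Euler} are unique, are at rest for $u\le-1$, and are irrotational by Kelvin's theorem. Thus $v=\nabla\Phi$, where $\Phi$ vanishes for $t\le0$ and for $u\le-1$, and
\begin{equation}\label{pot}
\begin{gathered}
\int_1^\rho\frac{p'(s)}s\,ds=-\Phi_t-\frac12|\nabla\Phi|^2,\\
\Phi_{tt}+2\nabla\Phi\cdot\nabla\Phi_t+\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-p'(\rho)\Delta\Phi=0.
\end{gathered}
\end{equation}
The function $\phi(t,x)=\Phi(t,\Theta_t(x))$ equals $\Phi$ for $r\ge1$ and solves
\begin{equation}\label{QWE}
g^{ij}\p^2_{ij}\phi+e^i\p_i\phi=0\ \text{ in }\cK,\qquad \nu\cdot\nabla\phi=\ve b\ \text{ on }\p\cK.
\end{equation}
Here $g=g_0+H$ with $g_0=\operatorname{diag}(1,-1,-1,-1)$. For small $\p\phi$, the coefficients $H$ and $e$ are smooth functions of $(\ve,t,x,\p\phi)$ with bounded derivatives, and they vanish when $(\ve,\p\phi)=0$. For $r\ge1$ we have $e=0$ and $H=H(\p\phi)$. If $J$ is the inverse of the Jacobian matrix of $\Theta_t$, then
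\[
\nu=\frac{JJ^T\bn}{|J^T\bn|^2}=\bn+O(\ve),\qquad
b=\frac{\bn\cdot J\p_t\xi}{|J^T\bn|^2}=\p_t\xi\cdot\bn+O(\ve),
\]
with errors of this size in every $C^k$ norm.

The principal part of \eqref{pot} is $(\p_t+v\cdot\nabla)^2-p'(\rho)\Delta$, and $\p_t+v\cdot\nabla$ is tangent to the moving boundary. So the conormal vector of that boundary is parallel to its spatial normal. In the fixed domain this means that
\begin{equation}\label{conormal}
\nu\cdot\nabla=B_g:=\frac{g^{ij}(\p_id)\p_j}{g^{ij}\p_id\,\p_jd}\qquad\text{on }\p\cK.
\end{equation}

For $r\ge1$, the continuity equation and \eqref{pot} give
\begin{gather}
\Box\phi=\p_iG^i,\qquad G=\big(\rho-1+\phi_t,\ (\rho-1)\nabla\phi\big)=O(|\p\phi|^2),\label{divform}\\
H^{ij}(s\hat\omega)\hat\omega_i\hat\omega_j=2\beta s+O(s^2).\label{beta}
\end{gather}
In the same region we have the elementary identities
\begin{gather}
\p_i=\hat\omega_i\p_t+r^{-1}\big(c_i(\omega)R+c_i'(\omega)\cdot\Omega\big),\label{frame}\\
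r^2\Box=2r\p_t(R+1)-(R^2+R+\Delta_\omega),\qquad r^2\Box f=R\Lb(rf)-\Delta_\omega f,\label{boxR}
\end{gather}
with smooth $c_i,c_i'$. Each $Z$ is either $\p_t$ or has coefficients that are homogeneous of degree one in $x$. Hence for $|I|=k\ge1$,
\begin{equation}\label{comm}
|\Gamma^If|\le C|f|_k,\qquad r^{-1}|Z^If|+|[Z^I,\p]f|\le C|\p f|_{k-1}.
\end{equation}

\subsection{Several lemmas}

\begin{lemma}[Koch \cite{Koch}]\label{lem:local}
For small $\ve$, problem \eqref{QWE} has a smooth solution that vanishes for $t\le0$ and exists up to some positive time. If $|\p\phi|$ stays below a small fixed constant and $\p^2\phi$ is bounded for $t<T<\infty$, then the solution extends smoothly beyond $t=T$.
\end{lemma}

Koch's existence and continuation theorem covers equations $\p_i(\mathcal F^i(t,x,\p\phi))=0$ with the boundary condition $\mathcal F^i\p_id=0$ and compatible data, provided that $\p\mathcal F^i/\p\phi_j$ is symmetric with positive $00$ entry and negative definite spatial block. Problem \eqref{QWE} has this form, because it is the Euler--Lagrange equation of $p(\rho)/\det J$ with the natural boundary condition. Compatibility holds since $\xi=0$ for $t\le0$, and finite speed of propagation reduces matters to a bounded domain.

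We next cover $\cM$ by \emph{cells}. The inner cells are $[T-k-1,T-k]\times\cK_2$ with integers $k\ge0$. For the outer cells put $\hat y=y-\ln(T-u)$, so that $t\le T$ means $\hat y\le0$. They are those sets
\[
\{l\le4u\le l+1,\ \ k\le-4\hat y\le k+1,\ \ \omega\in\Sp\},\qquad l,k\in\mathbb Z,\quad k\ge0,
\]
which meet $\{r\ge2\}$. They lie in $\{r\ge1\}$, where $T-u\ge1$. On them the map $(u,y)\mapsto(u,\hat y)$ and its inverse therefore have bounded derivatives of every positive order.

The cells have bounded overlap. On a cell $Q$, the function $r$ varies by a bounded factor, $u$ varies by a bounded amount, and the volume of $Q$ is comparable to $r^3$. Norms on $Q$ are taken in the coordinates of the cell. Thus $\|f\|_{C^k(Q)}$ and $\|f\|_{H^k(Q)}$ are equivalent to the supremum and to the quadratic mean of $|f|_k$ on $Q$. Since there are only two shapes of cells, the Sobolev, interpolation and Moser inequalities (see \cite{Ho,Ta91}) hold with uniform constants.

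\begin{lemma}\label{lem:cell}
On every cell, for $k\ge3$, $0\le j,l\le k$ and $\theta>0$,
\begin{gather*}
\|f\|_{C^{k-3}}\le C\|f\|_{H^k},\qquad \|f\|_{C^j}\le C\|f\|_{C^0}^{1-j/k}\|f\|_{C^k}^{j/k},\\
\|f\|_{H^{k-1}}\le\theta\|f\|_{H^k}+C_\theta\|f\|_{L^2},\\
\big\||f|_j|h|_l\big\|_{L^2}\le C\big(\|f\|_{C^1}\|h\|_{H^k}+\|h\|_{C^1}\|f\|_{H^k}\big)\quad\text{if }j+l\le k+1.
\end{gather*}
Also $\|a(\cdot,f)\|_{H^k}\le C\|f\|_{H^k}$ if $|f|\le1$, the function $a$ has bounded derivatives, and $a(\cdot,0)=0$.
\end{lemma}

\begin{lemma}\label{lem:ell}
If $\p_\bn w=b_0$ on $\p\cK$ and $k\ge1$, then at each time
\[
\big\||\p w|_k\big\|_{L^2(\cK_3)}\le C\Big(\sum_{l\le k}\|\p\p_t^lw\|_{L^2(\cK_4)}+\big\||\Box w|_{k-1}\big\|_{L^2(\cK_4)}+\big\||b_0|_k\big\|_{L^2(\cK_1)}\Big).
\]
\end{lemma}

\begin{proof}
For $j\ge2$ and $3\le a<a'\le4$, elliptic regularity for the Neumann problem gives
\[
\|\nabla f\|_{H^{j-1}(\cK_a)}\le C\big(\|\Delta f\|_{H^{j-2}(\cK_{a'})}+\|\p_\bn f\|_{H^{j-3/2}(\p\cK)}+\|\nabla f\|_{L^2(\cK_{a'})}\big).
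\]
Apply this to $f=\p_t^lw$ with $l+j\le k+1$, write $\Delta=\p_t^2-\Box$, and use induction on $j$.
\end{proof}

\begin{lemma}\label{lem:LED}
Let $w$ be smooth and vanish for $t\le0$. Suppose that $\p_\bn w=0$ on $\p\cK$ and that $\Box w$ is supported in $\{r\le2\}$. Then for some $c>0$ and every $k$,
\[
\big\||w|_{k+1}(t)\big\|_{L^2(\cK_3)}\le C_k\sup_{t'\le t}e^{-c(t-t')}\big\||\Box w|_k(t')\big\|_{L^2(\cK)}.
\]
\end{lemma}

\begin{proof}
Let $w_0$ solve the homogeneous Neumann problem with data $(0,f)$ supported in $\cK_2$. Outside a non-trapping obstacle in $\R^3$, and in particular outside $\cO$, the local energy decays exponentially \cite{Me}: for each $a$ there are $C,c>0$ with
\[
\|\p w_0(t)\|_{L^2(\cK_a)}\le Ce^{-2ct}\|f\|_{L^2}.
\]
Hence $w_0(t)$ converges locally to a constant, at an exponential rate. The constant is zero, because $\|w_0\|_{L^6(\cK)}\le C\|\nabla w_0\|_{L^2(\cK)}$ is bounded. Duhamel's formula now bounds $\p_t^lw$ and $\p\p_t^lw$ in $L^2(\cK_4)$ for $l\le k$. Lemma \ref{lem:ell} supplies the other derivatives.
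\end{proof}

\subsection{A pointwise estimate for non-decaying sources}

\begin{lemma}\label{lem:pw}
Let $0<\lambda<1$, and let $w,G_1,G_2,b_0$ be smooth on $\overline\cM$ and vanish for $t\le0$. Suppose that $\Box w=\p_tG_1+G_2$, that $\p_\bn w=b_0$ on $\p\cK$, that $G_1=0$ for $r\le2$, and that
\[
r^{2-\lambda}|G_1|_{10}+r^{3-\lambda}|G_2|_{10}\le1\ \text{ in }\cM,\qquad |b_0|_{10}\le1\ \text{ in }\cM_2.
\]
Then $|\Gamma^Iw|\le Cr^{\lambda-1}$ in $\cM$ for $|I|\le3$.
\end{lemma}

\begin{proof}
Define
\[
w_1(u,y,\omega)=\frac12\int_0^\infty e^{-s}(rG_1)(u,y-s,\omega)\,ds,\qquad w_2=(1-\chi_{[1,2]})\,d\,b_0.
\]
The integral involves only earlier times, and it vanishes for $r\le2$. It satisfies $|w_1|_{10}\le Cr^{\lambda-1}$ and $2(R+1)w_1=rG_1$. By \eqref{boxR},
\[
\Box w_1=\p_tG_1-r^{-2}(R^2+R+\Delta_\omega)w_1.
\]
So $w-w_1-w_2$ has zero Neumann data, and $f=\Box(w-w_1-w_2)$ satisfies $|f|_8\le Cr^{\lambda-3}$.

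Let $w_3$ be the retarded solution of $\Box w_3=\chi_{[1,2]}f$ in $\R^3$. The fields $\Gamma$ commute with $\Box$, so for $|I|\le8$,
\[
|\Gamma^Iw_3|\le C\int_{\R^3}\frac{(1+|x'|)^{\lambda-3}}{|x-x'|}\,dx'\le C(1+r)^{\lambda-1}.
\]
The remainder $w_4=w-w_1-w_2-\chi_{[1,2]}w_3$ has zero Neumann data, and $\Box w_4$ is supported in $\{r\le2\}$ and bounded in $C^7$. By Lemma \ref{lem:LED}, $w_4$ is bounded in $C^6(\cM_3)$. The retarded potential formula for $\chi_{[1,2]}w_4$ then gives $|\Gamma^Iw_4|\le C/r$ for $|I|\le3$.
\end{proof}

\section{The radiation field of the linear IBVP}\label{sec3}

We construct $F$ by cutting off near the obstacle and using the free fundamental solution, as is done in \cite[Section 3]{DHY} in two dimensions; see also \cite{KK}.

\begin{proposition}\label{prop:F}
The limit $F$ in \eqref{def:F} exists, vanishes for $u\le-2$, and is bounded with all its derivatives. For every $k$,
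\begin{equation}\label{lin-est}
|\phi_L|_k\le C_kr^{-1}\ \text{ in }\R\times\cK,\qquad |r\phi_L-F|_k\le C_kr^{-1}\ \text{ for }r\ge1.
\end{equation}
Under \eqref{assume} one has $0<\tau_0<\infty$ and $\tau_\ve\to\tau_0$. If in addition $\p_t\xi\cdot\bn|_{\p\cK}$ is periodic for large $t$, then $\tau_\ve-\tau_0=O(e^{-c/\ve})$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:LED} to $\phi_L-(1-\chi_{[1,2]})d\,\p_t\xi\cdot\bn$. It shows that all derivatives of $\phi_L$ are bounded on $\R\times\cK_3$. So $f=\Box(\chi_{[1,2]}\phi_L)$ is supported in $\{t\ge0,\ r\le2\}$ and has bounded derivatives. For $r\ge3$,
\[
r\phi_L=\frac1{4\pi}\int\frac r{|x-x'|}\,f\big(u+r-|x-x'|,\,x'\big)\,dx'.
\]
The functions $r/|x-x'|$ and $r-|x-x'|$ are smooth in $(1/r,\omega,x')$ up to $1/r=0$, where they equal $1$ and $\omega\cdot x'$. This proves \eqref{lin-est} and the stated properties of
\begin{equation}\label{F-formula}
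F(u,\omega)=\frac1{4\pi}\int f(u+\omega\cdot x',x')\,dx'.
\end{equation}

In particular $\sup\Lambda<\infty$. Suppose that $\Lambda\le0$ everywhere. Then $\beta F$ is convex and bounded in $u$, so $F\equiv0$. For $\lambda>0$, the Laplace transform $\hat\phi=\int e^{-\lambda t}\phi_L\,dt$ solves $\Delta\hat\phi=\lambda^2\hat\phi$ in $\cK$. It is $O(r^{-2}e^{-\lambda r})$, by \eqref{lin-est} and because $\phi_L=0$ for $u\le-2$. Its spherical harmonic coefficients solve modified spherical Bessel equations, and no nonzero solution of these is $o(r^{-1}e^{-\lambda r})$. So $\hat\phi=0$ for $r>1$, and in all of $\cK$ by analyticity. Hence $\phi_L\equiv0$, which contradicts \eqref{assume}. Thus $0<\tau_0<\infty$, and clearly $\tau_\ve\to\tau_0$.

If the boundary data have period $P$ for large $t$, then $\phi_L(t+P,x)-\phi_L(t,x)$ has boundary data of compact support. By Lemma \ref{lem:LED}, it decays exponentially on $\cK_3$ with all its derivatives. Now \eqref{F-formula} gives $|\Lambda(u+P,\omega)-\Lambda(u,\omega)|\le Ce^{-cu}$. Summing over periods yields $\tau_0^{-1}-\tau_\ve^{-1}\le Ce^{-c/\ve}$.
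\end{proof}

\section{Energy estimates for linear equations}\label{sec4}

\subsection{Estimates near the body}

We begin with a model problem in a thin layer.

\begin{lemma}\label{lem:collar}
Let $P_0=-\p_\zeta^2+\sum_{k,l}\p_{z_k}h^{kl}(\zeta,z)\p_{z_l}$ for $0\le\zeta\le\ell$ and $z\in\R^3$. Assume that $h$ is real and symmetric, with $\|h\|_{C^1}\le c_0^{-1}$ and $\p_\zeta h\ge c_0I$. Let $w\in H^2(\R_+\times\R^3)$ vanish for $\zeta\ge\ell$ and satisfy $w_\zeta|_{\zeta=0}=0$. If $\ell$ is small in terms of $c_0$, then in $L^2$ norms
\[
\|\nabla_{\zeta,z}w\|\le C\ell^{1/2}\|P_0w\|+C_\ell\|w\|,
\]
where $C$ depends only on $c_0$.
\end{lemma}

\begin{proof}
Suppose first that the $z$-frequencies of $w$ have length between $\lambda/2$ and $2\lambda$, where $\lambda\ge\ell^{-3/2}$. For a constant $K\ge1$ put
\[
f(\zeta)=1-\exp\big(-\lambda^{2/3}\zeta/K\big)+\zeta/\ell,\qquad
\cQ=\int\big(f'w_\zeta^2+\lambda^2fw^2\big)\,d\zeta dz.
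\]
Let $a=\lambda^{-2/3}$. Then $f\ge1/(2K)$ for $\zeta\ge a$, and $f'\ge e^{-2}/(Ka)$ for $\zeta\le2a$. We also have $\lambda^2a^2=1/a$ and
\[
\int_0^aw^2d\zeta\le C\int_a^{2a}w^2d\zeta+Ca^2\int_0^{2a}w_\zeta^2d\zeta.
\]
These facts give
\begin{equation}\label{airy}
\lambda^2\|w\|^2\le CK\cQ.
\end{equation}
Since $f(0)=0$ and $w_\zeta|_{\zeta=0}=0$, integration by parts produces no boundary terms, and
\[
\int P_0w\,\Big(fw_\zeta+\frac12f'w\Big)=\int\Big(f'w_\zeta^2+\frac12f\,\p_\zeta h(\nabla_zw,\nabla_zw)+\frac12f''ww_\zeta\Big).
\]
Note that $(f'')^2/f'\le K^{-3}\lambda^2$. By \eqref{airy}, the right side is therefore at least $(c-CK^{-2})\cQ$. Fix $K$ so that this is at least $c\cQ/2$.

On $[0,\ell]$ we have $f\le2$ and $\ell^{-1}\le f'\le2\lambda^{2/3}$. Hence
\[
\|fw_\zeta+f'w/2\|\le C(\ell^{1/2}+\lambda^{-1/3})\cQ^{1/2}\le C\ell^{1/2}\cQ^{1/2}.
\]
It follows that $\lambda\|w\|\le C\cQ^{1/2}\le C\ell^{1/2}\|P_0w\|$.

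For general $w$, apply this bound to the dyadic Littlewood--Paley pieces $S_\lambda w$ in the variable $z$. The commutator of a Lipschitz function with an operator in $OPS^1_{1,0}$ is bounded on $L^2$ (Calder\'on, Coifman--Meyer; see \cite{Ta91}). We use this for $\nabla_z\sum\pm S_\lambda$ and average over the signs. The result is $\sum\|[P_0,S_\lambda]w\|^2\le C\|\nabla_zw\|^2$. Consequently
\[
\|\nabla_zw\|\le C\ell^{1/2}\big(\|P_0w\|+\|\nabla_zw\|\big)+C\ell^{-3/2}\|w\|.
\]
Together with $\|w_\zeta\|^2\le\|P_0w\|\|w\|+C\|\nabla_zw\|^2$, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:near}
There is a constant $C_0=C_0(\cO)$, and for each $r_1\ge10$ there are $\eta_1,C_1>0$, with the following property. Let $P=g^{ij}\p^2_{ij}$, where $g$ is smooth and symmetric and $\|g-g_0\|_{C^5(\cM_{2r_1})}\le\eta_1$. Let $w$ and $b_0$ be smooth, vanish for $t\le0$, and satisfy $B_gw=b_0$ on $\p\cK$. Then
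\begin{equation}\label{near}
\begin{split}
\|\p w\|_{L^2(\cM_4)}\le{}&C_0r_1^{-1/2}\|\bar\p w\|_{L^2(\cM_{2r_1}\setminus\cM_{r_1})}+r_1^{-2}\|\p w\|\\
&+C_1\big(\|Pw\|+\|w\|+\|b_0\|_{H^1(\cM_1)}\big),
\end{split}
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\cM_{2r_1})$.
\end{lemma}

\begin{proof}
The trace theorem provides a function $\tilde w$, supported in $\{r\le1,\ t\ge-1\}$, with $\tilde w=0$ and $\p_\bn\tilde w=b_0$ on $\p\cK$ and with $\|\tilde w\|_{H^2}\le C\|b_0\|_{H^1(\cM_1)}$. As $B_gd=1$, we have $B_g\tilde w=b_0$. The computations below are valid for $H^2$ functions. So we may subtract $\tilde w$ and assume that $b_0=0$. In this proof, $C$ depends only on $\cO$.

\medskip\noindent\textbf{A. The boundary layer.}
Let $\gamma_d$ be the metric of the parallel surface at distance $d$, transferred to $\p\cK$ along the normals. By the curvature assumption, $\p_d\gamma_d^{-1}$ is negative definite. Put $\zeta=(1-e^{-\lambda_0d})/\lambda_0$, and let $z$ consist of $t$ and local coordinates on $\p\cK$. The principal part of $e^{2\lambda_0d}\Box$ is that of $P_0$, with
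\[
h=e^{2\lambda_0d}\big(\p_t\otimes\p_t-\gamma_d^{-1}\big).
\]
For a small fixed $\lambda_0>0$, the matrix $\p_\zeta h$ is positive definite near $\zeta=0$.

For general $g$ we keep the function $\zeta$, and we extend $z$ from the boundary so that it is constant along the integral curves of $g^{ij}(\p_i\zeta)\p_j$. These coordinates are $C^4$-close to the previous ones. In them the mixed coefficients $g^{\zeta z}$ vanish and $B_g=\p_\zeta$ on the boundary. Thus $P/|g^{\zeta\zeta}|$ equals an operator $P_0$ plus first order terms with bounded coefficients, and $\p_\zeta h\ge c_0I$ still holds. We extend $h$ from a coordinate patch to all $z\in\R^3$ by a convex combination with $h(\zeta,z_0)$, for a fixed $z_0$ in the patch, with weights depending only on $z$. This preserves the inequality.

Choose uniformly smooth functions $\varphi_k(z)$ with bounded overlap, each supported in a patch and in $\{t<T-1\}$, whose sum is $1$ for $t\le T-2$. Apply Lemma \ref{lem:collar} to $\varphi_k(z)(1-\chi_{[\ell/2,\ell]}(\zeta))w$ and sum the squares. The first order terms and the commutators with $\varphi_k$ contribute $C\ell^{1/2}\|\p w\|_{L^2(\zeta\le\ell)}+C\|w\|$. Fix $\ell$ small and absorb the part with $\zeta\le\ell/2$. We obtain
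\begin{equation}\label{layer}
\|\p w\|_{L^2(\zeta\le\ell/2)}\le C\Big(\|\p w\|_{L^2(\ell/2\le\zeta\le\ell)}+\sup_{t\le T}\|\p w(t)\|_{L^2(\cK_1)}+\|Pw\|+\|w\|\Big).
\end{equation}

\medskip\noindent\textbf{B. The remaining region.}
Take $d_0>0$ such that $d\ge2d_0$ where $\zeta\ge\ell/2$. Let $Y=f(d)\nabla d$, where $f$ is smooth with bounded derivatives, $0\le f\le1$, $f=0$ for $d\le d_0$, and $f'>0$ for $d>d_0$. The matrix $\nabla Y=f'\nabla d\otimes\nabla d+f\nabla^2d$ is positive definite for $d>d_0$. Choose $0\le a\in C_0^\infty(\{d>d_0,\ r<5\})$, positive on $\{d\ge2d_0,\ r\le4\}$, with $2aI\le\nabla Y$. Set $q=\frac12\dive Y-a$. For a constant $K$,
\begin{align*}
\Box w\,(Kw_t+Y\cdot\nabla w+qw)={}&\p_te_0+\dive j_0+\nabla Y(\nabla w,\nabla w)+a(w_t^2-|\nabla w|^2)\\
&+w\nabla q\cdot\nabla w-Kww_t,
\end{align*}
where
\begin{align*}
e_0&=\tfrac K2(|\p w|^2+w^2)+w_t(Y\cdot\nabla w+qw),\\
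j_0&=-(Kw_t+Y\cdot\nabla w+qw)\nabla w-\tfrac12Y(w_t^2-|\nabla w|^2).
\end{align*}
We have $-w_r=w_t-Lw$, and $|\p w|\le C(|w_t|+|\bar\p w|)$. So for a large fixed $K$,
\[
e_0\ge|\p w|^2+w^2,\qquad j_0\cdot\omega\ge-C(|\bar\p w|^2+w^2).
\]

Multiply the identity by the nonincreasing function $1-\chi_{[r_1,2r_1]}$ and integrate over $t\le t'$, where $t'\le T$. Write $\Box=P-(g-g_0)^{ij}\p^2_{ij}$ and integrate the second part by parts in the usual way. The resulting interior and top terms have densities $O(\eta_1)(|\p w|^2+w^2)$, and the top term is absorbed by $e_0$. Near $\p\cK$ the multiplier is $Kw_t$. The total flux through $\p\cK$ is therefore a multiple of $w_tB_gw=0$. We find
\begin{align*}
\sup_{t\le T}\|\p w(t)\|_{L^2(\cK_4)}^2+\int_\cM a|\p w|^2\le{}&Cr_1^{-1}\|\bar\p w\|^2_{L^2(\cM_{2r_1}\setminus\cM_{r_1})}+C\eta_1\|\p w\|^2\\
&+C(\|Pw\|+\|w\|)(\|\p w\|+\|w\|).
\end{align*}
Combine this with \eqref{layer}, take $\eta_1$ small in terms of $r_1$, and use Cauchy's inequality. This gives \eqref{near}.
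\end{proof}

\subsection{Estimates far from the body}

For $A\ge1$ put
\begin{equation}\label{star}
D=A+T-u,\qquad \|f\|_*=\big\|(rD)^{-1}f\big\|_{L^2(\cM)}.
\end{equation}
Note that $D\ge A+r$ on $\cM$ and that $D$ varies by a bounded factor on each cell.

\begin{lemma}\label{lem:far}
Let $k\ge0$ be an integer and let $P_k=\Box+H^{ij}\p^2_{ij}+2kr^{-1}\p_t$, where $H$ is symmetric and $r(|H|+|\p H|)$ is small in terms of $k$. Let $w$ be smooth with bounded support in $\cM\cap\{r\ge2\}$. Then
\[
\|\p w\|_*\le C\big(\|Lw\|_*+\|rP_kw\|_*+\|w/r\|_*\big),
\]
with $C$ depending only on $k$. If $k\ge3$, the term $\|Lw\|_*$ can be omitted.
\end{lemma}

\begin{proof}
Let $\Psi=rw$, $\cW=r^{-1}D^{-2}$ and $|\nabla'\Psi|=r^{-1}|\nabla_\omega\Psi|$. Integrals are taken with respect to $dt\,dr\,d\omega$. Put
\[
I^2=\iint r^{-1}\cW|\p\Psi|^2,\qquad I_0^2=\iint r^{-3}\cW\Psi^2=\|w/r\|_*^2.
\]
Then $\|\p w\|_*\le I+I_0$. We have $L\cW=-\cW/r$ and $0\le\Lb\cW\le5\cW/r$. Integrating $L(r^{-2}\cW\Psi^2)$ gives
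\begin{equation}\label{top}
\int_{t=T}r^{-2}\cW\Psi^2\,dr\,d\omega\le2II_0.
\end{equation}
Recall that $r\Box w=L\Lb\Psi-r^{-2}\Delta_\omega\Psi$. For a constant $K\ge1$ we get, up to a divergence on $\Sp$,
\begin{equation}\label{mult}
\begin{split}
2r\Box w\cdot\cW(\Lb\Psi+KL\Psi)={}&L\big[\cW\big((\Lb\Psi)^2+K|\nabla'\Psi|^2\big)\big]\\
&+\Lb\big[\cW\big(K(L\Psi)^2+|\nabla'\Psi|^2\big)\big]+\mathcal B,
\end{split}
\end{equation}
where
\begin{align*}
\mathcal B&=-(L\cW)(\Lb\Psi)^2-K(\Lb\cW)(L\Psi)^2-r^2\big[(\Lb+KL)(r^{-2}\cW)\big]|\nabla'\Psi|^2\\
&\ge r^{-1}\cW\big[(\Lb\Psi)^2-5K(L\Psi)^2+(3K-7)|\nabla'\Psi|^2\big].
\end{align*}
The two derivative terms in \eqref{mult} integrate to at least $2\int_{t=T}\cW|\p\Psi|^2$.

For the first assertion take $K=3$. The term $2kr^{-1}\p_t$ contributes
\[
2kr^{-1}\cW(\Lb\Psi+L\Psi)(\Lb\Psi+3L\Psi)\ge-2kr^{-1}\cW(L\Psi)^2.
\]
So the interior terms integrate to at least $2I^2-C(\|Lw\|_*^2+I_0^2)$.

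For $k\ge3$ take $K=1$, and add $12r^{-1}\cW\Psi$ to the multiplier $4\cW\Psi_t$. Now $\mathcal B\ge-10r^{-1}\cW|\p\Psi|^2$, and the term $2kr^{-1}\p_t$ contributes $8kr^{-1}\cW\Psi_t^2$. After an integration by parts, the added part of the multiplier contributes
\[
12r^{-1}\cW\big(|\p\Psi|^2-2\Psi_t^2\big)+O\big(r^{-2}\cW|\Psi||\p\Psi|\big)
\]
in the interior and $12r^{-1}\cW\Psi\Psi_t$ at $t=T$. The latter is controlled by the positive top term and \eqref{top}. Since $8k\ge24$, the interior terms integrate to at least $2I^2-CII_0$.

In both cases, with respect to $dx\,dt$ the multiplier has the form $Xw+qw$, where $X$ is a vector field and $|X|+r|\p X|+r|q|+r^2|\p q|\le C\cW$. Let $\eta'=\sup r(|H|+|\p H|)$. Integration by parts bounds the contribution of $H^{ij}\p^2_{ij}w$ by
\[
C\eta'\Big(I^2+I_0^2+\int_{t=T}\cW\big(|\p\Psi|^2+r^{-2}\Psi^2\big)\Big).
\]
This is harmless for small $\eta'$, again by \eqref{top}. Finally, the source term is at most $C\|rP_kw\|_*(I+I_0)$. Both assertions follow.
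\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

\subsection{Bootstrap assumption}

Let $m\ge10$ be the absolute integer of Proposition \ref{prop:blow}, whose proof does not use the present section. Set
\[
\kappa=\frac1{10m},\qquad N=1000m,\qquad \cE_k=\cE_k(T)=\big\||\p\phi|_k\big\|_*.
\]
We shall choose, in this order, a small constant $\eta$ and large constants $r_1$, $A\ge2r_1$, $M$ and $C_*\ge1$. Then $\ve$ is taken small. Let $T<T_\ve$ and $0\le T\le e^{\tau_0/\ve-C_*}$, and assume that
\begin{equation}\label{BA}
\sup_{T'\le T}\cE_N(T')\le M\ve,\qquad \sup_\cM r|\p\phi|\le M\ve,\qquad \sup_\cM r|\p\phi|_1\le\eta.
\end{equation}
Below, $C$ is independent of all the constants just listed. Constants written $C_M$, and those implicit in $O_M(\cdot)$, may depend on all of them except $C_*$.

\subsection{Pointwise estimates}

\begin{lemma}\label{lem:low}
Under \eqref{BA}, the following estimates hold in $\cM$, where $\psi=r\phi$:
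\begin{gather}
|\p\phi|_{20}\le C_M\ve r^{\kappa-1},\label{p1}\\
|\Gamma^I(\phi-\ve\phi_L)|\le C_M\ve^2r^{2\kappa-1}\qquad(|I|\le3),\label{p2}\\
|\psi|_{20}\le C_M\ve r^{3\kappa}.\label{p3}
\end{gather}
Moreover, $\cE_0\le C\ve$.
\end{lemma}

\begin{proof}
Given $(T',x)\in\cM$, use $\cE_N(T')$ and a cell for the time $T'$ that contains this point. On that cell $D$ is comparable to $A+r$. Sobolev's inequality gives
\begin{equation}\label{crude}
|\p\phi|_{N-3}\le Cr(A+r)r^{-3/2}M\ve\le C_M\ve r^{1/2}.
\end{equation}
Interpolate on cells between \eqref{crude} and $|\p\phi|\le M\ve/r$. As $30/(N-3)\le\kappa$, this yields \eqref{p1}.

Next let $w=\phi-\ve\phi_L$, $G_1=\chi_{[2,3]}\hat\omega_iG^i$ and $G_2=\Box\phi-\p_tG_1$. The Neumann data of $w$ are
\[
b_0=\ve(b-\p_t\xi\cdot\bn)+(\bn-\nu)\cdot\nabla\phi.
\]
We use \eqref{p1}, together with \eqref{QWE} for $r\le3$ and with \eqref{divform}, \eqref{frame} for $r\ge3$. This gives
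\[
r^{2-2\kappa}|G_1|_{10}+r^{3-2\kappa}|G_2|_{10}+|b_0|_{10}\le C_M\ve^2.
\]
Lemma \ref{lem:pw} now proves \eqref{p2}.

By \eqref{p2} and \eqref{lin-est}, we have $|\phi|+|\p\phi|\le C\ve r^{2\kappa-1}$ for small $\ve$. By \eqref{crude} and \eqref{comm}, also $|\phi|_{N-3}\le C_M\ve r^{3/2}$. A second interpolation, with $50/(N-3)\le\kappa$, gives \eqref{p3}. Finally, with $r_0=\inf_\cK r>0$,
\[
\cE_0^2\le C\ve^2\int_{-\infty}^T\frac{dt}{(A+T-t)^2}\int_{r_0}^\infty r^{4\kappa-2}\,dr\le C\ve^2.\qedhere
\]
\end{proof}

\subsection{Energy estimates}

\begin{lemma}\label{lem:top}
The constants $\eta,r_1,A$ can be chosen so that \eqref{BA} implies $\cE_N\le C'\ve$ for small $\ve$, where $C'$ is independent of $M$ and $C_*$.
\end{lemma}

\begin{proof}
Let $\cN=\|\mathbf 1_{\{r\le3\}}|\p\phi|_N\|_*$.

\medskip\noindent\textbf{A. The far region.}
Let $Y^J$ denote a product of $N-k$ of the fields $\p_t,\Omega$. These commute with $R$ and with $\Box$. Since $R\circ r=r(R+1)$, the first identity in \eqref{boxR} gives
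\[
(R+2)^k\Box=\Box R^k+2r^{-1}\p_t(R+1)\big[(R+1)^k-R^k\big].
\]
The last term is $2kr^{-1}\p_tR^k$ plus a linear combination of the operators $r^{-1}\p_tR^l$ with $l<k$. Apply $(R+2)^kY^J$ to \eqref{QWE}. For $r\ge2$ we obtain
\[
|P_kR^kY^J\phi|\le Cr^{-1}|\p\phi|_{N-1}+C\sum_{\substack{j+l\le N+1\\ j,\,l\le N}}|H|_j|\p\phi|_l.
\]
Put $w_{k,J}=\chi_{[2,3]}R^kY^J\phi$. We use Lemma \ref{lem:cell} on each cell, the last bound in \eqref{BA}, and \eqref{comm}. They give
\[
\|rP_kw_{k,J}\|_*+\|w_{k,J}/r\|_*\le C(\cN+\cE_{N-1}+\eta\cE_N).
\]
If $k<N$, write $Y^J=YY^{J'}$. Then
\[
|LR^kY^J\phi|=r^{-1}|YR^{k+1}Y^{J'}\phi|\le C|\p R^{k+1}Y^{J'}\phi|.
\]
Apply the second assertion of Lemma \ref{lem:far} for $k=N$, and then the first one for $k=N-1,\dots,0$. This bounds every $\|\p w_{k,J}\|_*$ by $C(\cN+\cE_{N-1}+\eta\cE_N)$. By \eqref{comm}, $\cE_N$ satisfies the same bound. We fix $\eta$ small and conclude that
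\begin{equation}\label{far-est}
\cE_N\le C(\cN+\cE_{N-1}).
\end{equation}

\medskip\noindent\textbf{B. The near region.}
Let $\varpi=(A+T-t)^{-1}$. Then $\int_{-\infty}^T\varpi^2dt\le1$ and $|\varpi'|+|\varpi''|\le3\varpi/A$. Also $D^{-1}\le\varpi\le2D^{-1}$ on $\cM_{2r_1}$. By \eqref{p1}, Lemma \ref{lem:near} applies to $w=\varpi\p_t^N\phi$ for small $\ve$.

Since $|\bar\p\p_t^N\phi|\le Cr^{-1}|\p\phi|_N$, we have
\[
\|\bar\p w\|_{L^2(\cM_{2r_1}\setminus\cM_{r_1})}\le C\cE_N,\qquad
\|\p w\|\le Cr_1\cE_N,\qquad \|w\|\le Cr_1\cE_{N-1}.
\]
Let $Q$ be a cell that meets $\cM_{2r_1}$. Then \eqref{QWE}, \eqref{p1} and Lemma \ref{lem:cell} give
\begin{equation}\label{cell-est}
\|g^{ij}\p^2_{ij}\p_t^N\phi\|_{L^2(Q)}+\|\Box\phi\|_{H^{N-1}(Q)}\le C_M\ve\big(\ve+\|\p\phi\|_{H^N(Q)}\big).
\end{equation}
Hence $\|Pw\|\le Cr_1A^{-1}\cE_N+C_M\ve(\ve+\cE_N)$. By \eqref{conormal}, $B_gw$ is the boundary value of
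\[
\varpi\big(\ve\p_t^Nb-[\p_t^N,\nu]\cdot\nabla\phi\big).
\]
The $H^1(\cM_1)$ norm of this function is at most $C\ve(1+\cE_N)$, because $\p_t\nu=O(\ve)$.

Insert these bounds in \eqref{near}. Then recover the remaining derivatives by Lemma \ref{lem:ell}, using \eqref{cell-est} and $\p_\bn\phi=\ve b+(\bn-\nu)\cdot\nabla\phi$. The outcome is
\begin{equation}\label{near-est}
\cN\le Cr_1^{-1/2}\cE_N+C(r_1)\big(A^{-1}\cE_N+\cE_{N-1}+\ve\big)+C_M\ve(\ve+\cE_N).
\end{equation}

Substitute \eqref{near-est} into \eqref{far-est}. Choose $r_1$ large, then $A$ large, and let $\ve$ be small. This gives $\cE_N\le C(r_1)(\cE_{N-1}+\ve)$. By Lemma \ref{lem:cell}, $\cE_{N-1}\le\theta\cE_N+C_\theta\cE_0$ for every $\theta>0$. Since $\cE_0\le C\ve$, the lemma follows.
\end{proof}

\subsection{Improved pointwise estimates and proof of Theorem \ref{thm1}}

We now work in the coordinates $(u,y,\omega)$ on the region $\{t\le T,\ 1\le r\le T+1\}$. There $0\le y\le\tau_0/\ve-C_*+1$. Define
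\[
V=\tfrac12\Lb(\psi-\ve r\phi_L)+\ve\p_uF.
\]
Since $\frac12\Lb=\p_u-\frac1{2r}R$, the estimates \eqref{lin-est} and \eqref{p3}, with \eqref{frame}, imply
\begin{equation}\label{V-psi}
|V-\psi_u|_2+|r\p\phi-\hat\omega V|_1\le C_M\ve r^{3\kappa-1}.
\end{equation}
In particular $|V|\le C_M\ve$. Let $u=U(y;\alpha,\omega)$ be the characteristic determined by
\[
U'=\beta V(U,y,\omega),\qquad U(0)=\alpha,
\]
where the prime denotes $d/dy$. Along it $t'=r+\beta V>0$. So every point of the region is joined to $\{y=0\}$ by a characteristic that stays in the region. Put $\mu=\p_\alpha U$.

\begin{lemma}\label{lem:char}
Under \eqref{BA}, along each characteristic one has $\mu>0$, $\beta V_u=\mu'/\mu$, and
\begin{gather}
\mu'=-\ve\Lambda(\alpha,\omega)+O_M(\ve^2),\qquad \mu=1-\ve\Lambda(\alpha,\omega)y+O_M(\ve^2y),\label{mu}\\
|V|\le C\ve,\qquad |V|_1\le C\ve(1+\mu^{-1}).\label{V-est}
\end{gather}
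\end{lemma}

\begin{proof}
By \eqref{frame}, the leading parts of $\p\phi$ and $\p^2\phi$ are $r^{-1}\psi_u\hat\omega$ and $r^{-1}\psi_{uu}\hat\omega\otimes\hat\omega$. The remainders are $r^{-2}$ times linear combinations of $Z^I\psi$ with $|I|\le2$. So \eqref{beta} and \eqref{p3} give
\[
\big|r^2H^{ij}\p^2_{ij}\phi-2\beta\psi_u\psi_{uu}\big|_1\le C_M\ve^2r^{9\kappa-1}.
\]
The second identity in \eqref{boxR} shows that
\[
2V_y=\Delta_\omega(\phi-\ve\phi_L)-r^2H^{ij}\p^2_{ij}\phi.
\]
Using \eqref{p2} and \eqref{V-psi}, we arrive at
\begin{equation}\label{burgers}
V_y+\beta VV_u=E,\qquad |E|+|E_u|+|\Omega E|\le C_M\ve^2e^{-y/2}.
\end{equation}
At $y=0$, by \eqref{p2}, the difference $V-\ve F_u$ and its first derivatives in $(u,\omega)$ are $O_M(\ve^2)$.

Integration of \eqref{burgers} gives $|V|\le C\ve$. We also have $U''=\beta E$. Differentiate the equations for $U'$ and $U''$ in $\alpha$ and in $\omega$, and put $\vartheta=\Omega U$. Then
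\[
\mu'=\beta V_u\mu,\qquad \mu''=\beta E_u\mu,\qquad
\vartheta'=\beta(V_u\vartheta+\Omega V),\qquad \vartheta''=\beta(E_u\vartheta+\Omega E).
\]
The initial values are $\mu=1$, $\mu'=-\ve\Lambda+O_M(\ve^2)$, $\vartheta=0$ and $\vartheta'=O(\ve)$. The first equation shows that $\mu>0$.

By \eqref{burgers}, $\int(1+y)(|E_u|+|\Omega E|)\,dy\le C_M\ve^2$. Gronwall's inequality therefore gives $|\mu|+|\vartheta|\le C(1+y)$. Hence $\mu'$ and $\vartheta'$ differ from their initial values by $O_M(\ve^2)$. This proves \eqref{mu}, and also $|\vartheta'|\le C\ve$ and $|\vartheta|\le C\ve y\le C$. It follows that $|V_u|\le C\ve/\mu$ and $|\Omega V|\le C\ve(1+\mu^{-1})$. Finally $V_y$ is estimated by \eqref{burgers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $r\le1/\ve$, \eqref{lin-est} and \eqref{p2} give $r|\p\phi|\le C\ve+C_M\ve^{2-2\kappa}$. For $r\ge1/\ve$, \eqref{V-psi} and \eqref{V-est} give $r|\p\phi|\le C\ve+C_M\ve^{2-3\kappa}$. Lemma \ref{lem:top} applies at every time $T'\le T$. So we can fix $M$ such that, for small $\ve$, the first two bounds in \eqref{BA} hold with $M/2$.

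Since $\Lambda\le1/\tau_0$ and $y\le\tau_0/\ve-C_*+1$, \eqref{mu} yields
\[
\mu\ge\ve\big((C_*-1)/\tau_0-C_M\big).
\]
Thus $\mu\ge\ve C_*/(2\tau_0)$ if $C_*$ is large in terms of $M$. Then \eqref{p1}, \eqref{V-psi} and \eqref{V-est} give $r|\p\phi|_1\le C/C_*+C_M\ve$. For large $C_*$ and small $\ve$, this is at most $\eta/2$.

The quantities in \eqref{BA} vanish for $T=0$ and are continuous in $T$. By Lemma \ref{lem:local} and continuity, $T_\ve>e^{\tau_0/\ve-C_*}$, and \eqref{BA} holds up to this time. The bound on $|\rho-1|+|v|$ follows from \eqref{BA} and \eqref{pot}.
\end{proof}

\section{The upper bound on the lifespan and proof of Theorem \ref{thm2}}\label{sec6}

\subsection{Setup}

Let $t_1=\ve^{-m}$. In this section $\psi=r\phi$ is regarded as a function of $(s,\sigma,\omega)$, where
\[
s=\ln(t/t_1),\qquad \sigma=t-r.
\]
Thus $\p_s=tL$ and $\p_\sigma=-\p_r$. We write $\delta=1/t=\ve^me^{-s}$, and $\nabla$ now denotes the connection of the product metric on $\R^2\times\Sp$. Recall that $\psi=0$ for $\sigma\le-1$.

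\begin{proposition}\label{prop:blow}
There is an absolute integer $m\ge10$ such that the following holds for each $K\ge1$ and all small $\ve$. Suppose that $T_\ve>t_1$, and that on $\{-1\le s\le0,\ \sigma\le3/\ve\}$,
\begin{equation}\label{data}
\|\psi\|_{C^{12}}\le K,\qquad |\psi_{\sigma\sigma}|\le K\ve.
\end{equation}
Put $q=-\beta\psi_{\sigma\sigma}|_{s=0}$. If $q_0=q(\sigma_0,\omega_0)\ge\ve/K$ at some point with $\sigma_0\le3/(2\ve)$, then
\[
\ln(T_\ve/t_1)\le S_*:=q_0^{-1}+1.
\]
\end{proposition}

We argue by contradiction and assume that $\psi$ is smooth for $s\le S_*$. Note that $S_*\le C/\ve$. From here on, $C$ may depend on $K$ and $p$.

Call a function \emph{tame} if it is a polynomial in $(\sigma,\psi,\nabla\psi)$ whose coefficients are smooth functions of $(\omega,\delta,\delta\sigma,\delta\psi,\delta\nabla\psi)$ near $\Sp\times\{0\}$, independent of $\ve$ and $m$. This class is closed under differentiation in $s,\sigma,\omega,\psi$ and $\nabla\psi$. We have $r^{-1}=\delta/(1-\delta\sigma)$. Moreover, $\p_i-\hat\omega_i\p_\sigma$ equals $\delta\p_s$ for $i=0$, and equals $r^{-1}$ times a vector field on $\Sp$ for $i\ge1$. Hence
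\[
\p\phi-\delta\psi_\sigma\hat\omega\qquad\text{and}\qquad \p^2\phi-\delta\psi_{\sigma\sigma}\hat\omega\otimes\hat\omega
\]
are $\delta^2$ times expressions with tame coefficients, the second one being affine in $\nabla^2\psi$. Multiply \eqref{QWE} by $rt/2$ and use \eqref{beta}. We get
\begin{equation}\label{psi-eq}
\psi_{s\sigma}+\beta\psi_\sigma\psi_{\sigma\sigma}+\delta\big(c^{ij}\nabla^2_{ij}\psi+c^0\big)=0,
\end{equation}
with tame $c^{ij}$ and $c^0$. The principal coefficients of \eqref{psi-eq} form the tensor $\frac t2g$. Its angular block is $-\frac\delta2\gamma^{-1}$ plus $\delta^2$ times a tame term, where $\gamma$ is the round metric of $\Sp$.

We change both the independent and the dependent variable:
\begin{equation}\label{contact}
\alpha=\sigma-\beta s\psi_\sigma,\qquad W=\psi-\tfrac12\beta s\psi_\sigma^2.
\end{equation}
For $0\le S\le S_*$ let
\[
\theta=\alpha+\ve^3s,\qquad \cD_S=\{(s,\alpha):-1\le s\le S,\ \alpha\ge-2,\ \theta\le2/\ve\}\times\Sp.
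\]
Call $S$ \emph{admissible} if the first equation in \eqref{contact} has a smooth solution $\sigma(s,\alpha,\omega)$ on $\cD_S$ with $|\sigma|<t_1/4$, and if the resulting function $W(s,\alpha,\omega)$ satisfies
\begin{equation}\label{BA2}
\|W\|_{C^7(\cD_S)}\le\ve^{-10}.
\end{equation}
By \eqref{data}, $S=0$ is admissible and $\|W\|_{C^{11}(\cD_0)}\le C$.

Let $S$ be admissible, and let $\mu=\sigma_\alpha$ from now on. Differentiation of \eqref{contact} gives
\begin{equation}\label{mu-inv}
\mu\,(1-\beta s\psi_{\sigma\sigma})=1.
\end{equation}
So $\mu$ never vanishes. As $\mu=1$ at $s=0$, we have $\mu>0$ on $\cD_S$. The implicit function theorem shows that the solution $\sigma$ is unique. In particular $\sigma=\alpha$ and $W=0$ for $\alpha\le-1$. Computing $dW$ from \eqref{contact}, we find
\begin{equation}\label{dict}
\begin{gathered}
\psi_\sigma=W_\alpha,\qquad \psi_s=W_s-\tfrac12\beta W_\alpha^2,\qquad \nabla_\omega\psi=\nabla_\omega W,\\
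\sigma=\alpha+\beta sW_\alpha,\qquad \mu=1+\beta sW_{\alpha\alpha}.
\end{gathered}
\end{equation}
Thus $\sigma$, $\psi$ and $\nabla\psi$ are $O(\ve^{-21})$ on $\cD_S$.

We write $O_*(\delta^k)$ for a quantity that is bounded by $\ve^{-n}\delta^k$ for small $\ve$, where $n$ is an absolute number independent of $m$. Only finitely many such $n$ occur below, and $m$ is chosen large compared with all of them.

\begin{lemma}\label{lem:W}
On $\cD_S$ the function $W$ solves
\begin{equation}\label{W-eq}
W_{s\alpha}+\delta\mathcal R=0,
\end{equation}
where $\mathcal R$ is a polynomial in $(s,\nabla W,\nabla^2W)$ with tame coefficients. Let $\cG^{ij}$ be the symmetric tensor obtained by differentiating the left side with respect to $\nabla^2W$ along the solution. Then $\cG$ equals $\frac12t\mu g$, written in the coordinates $(s,\alpha,\omega)$. Moreover,
\begin{equation}\label{G}
\cG(dw,dw)=w_sw_\alpha-\tfrac12\delta\mu|\nabla_\omega w|^2+\cG_1(dw,dw).
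\end{equation}
The components of $\cG_1$ and their first derivatives are $O_*(\delta)$, and those of its angular block are $O_*(\delta^2)$.
\end{lemma}

\begin{proof}
Let the indices $k,l$ run over $s$ and the angular variables. Put $\pi_k=W_k-\frac12\beta W_\alpha^2s_k$, where $s_k=\p_ks$. By \eqref{dict} and the chain rule,
\begin{equation}\label{second}
\mu\psi_{\sigma\sigma}=W_{\alpha\alpha},\qquad
\mu\psi_{\sigma k}=\p_\alpha\pi_k,\qquad
\nabla^2_{kl}\psi=\nabla_l\pi_k-\sigma_l\psi_{\sigma k}.
\end{equation}
So $\mu\nabla^2\psi$ is a polynomial in $(s,\nabla W,\nabla^2W)$, and $\mu(\psi_{s\sigma}+\beta\psi_\sigma\psi_{\sigma\sigma})=W_{s\alpha}$. Multiplying \eqref{psi-eq} by $\mu$ gives \eqref{W-eq}.

At a fixed point, vary $\nabla^2W$ in the direction $\zeta\otimes\zeta$, keeping $W$ and $\nabla W$ fixed. Denote the variation by a dot. In the coordinates $(s,\sigma,\omega)$, the covector $\zeta$ has the components
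\[
\tilde\zeta_\sigma=\zeta_\alpha/\mu,\qquad
\tilde\zeta_k=\zeta_k-\sigma_k\tilde\zeta_\sigma=\zeta_k-\beta\zeta_\alpha(W_\alpha s_k+s\psi_{\sigma k}).
\]
We have $\dot\mu=\beta s\zeta_\alpha^2$ and $\dot\sigma_l=\beta s\zeta_\alpha\zeta_l$. Then \eqref{second} and \eqref{mu-inv} give in turn
\[
\dot\psi_{\sigma\sigma}=\tilde\zeta_\sigma^2,\qquad
\dot\psi_{\sigma k}=\tilde\zeta_\sigma\tilde\zeta_k,\qquad
(\nabla^2_{kl}\psi)\dot{}=\zeta_l\tilde\zeta_k-\sigma_l\tilde\zeta_\sigma\tilde\zeta_k=\tilde\zeta_k\tilde\zeta_l.
\]
The variation of the factor $\mu$ does not contribute, because \eqref{psi-eq} holds at the point. Hence $\cG(\zeta,\zeta)=\frac12t\mu\,g(\tilde\zeta,\tilde\zeta)$.

The bound $O_*(\delta)$ follows from \eqref{W-eq} and \eqref{BA2}. The transformation does not change $\omega$. So the angular block of $\cG$ is $\mu$ times that of $\frac t2g$, which gives the last assertion.
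\end{proof}

\subsection{Main estimates}

\begin{lemma}\label{lem:sign}
Let $X_0=\p_s+\ve^3\p_\alpha$. For admissible $S$, one has on $\cD_S$
\begin{equation}\label{sign}
\mu=1-s\,q(\alpha,\omega)+O(\ve^2),\qquad \mu-X_0\mu\ge c\ve.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{W-eq} and \eqref{BA2}, both $\p_sW_{\alpha\alpha}$ and $\p_sW_{\alpha\alpha\alpha}$ are $O_*(\delta)$. At $s=0$ we have $W=\psi$. Integration in $s$ gives the first assertion, and also $\mu_s=-q+O(\ve^2)$ and $\mu_\alpha=O(1/\ve)$. Thus
\[
\mu-X_0\mu=\mu+q+O(\ve^2).
\]
Recall that $|q|\le C\ve$. If $\mu\ge1/2$, the second assertion is clear. Otherwise $sq\ge1/3$, so that $s>0$ and $q\ge1/(3S_*)\ge c\ve$. Since $\mu>0$, the assertion follows again.
\end{proof}

Put $|dw|_\delta^2=w_s^2+w_\alpha^2+\delta|\nabla_\omega w|^2$.

\begin{lemma}\label{lem:energy}
Let $S$ be admissible, and let $w$ be smooth on $\cD_S$ and vanish for $\alpha\le-1$. Then
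\[
\big\||dw|_\delta\big\|_{L^2(\cD_S)}\le C\ve^{-7}\Big(\|\cG^{ij}\nabla^2_{ij}w\|_{L^2(\cD_S)}+\|\nabla w\|_{L^2(\cD_S\cap\{s=-1\})}\Big).
\]
\end{lemma}

\begin{proof}
Let $X^i=2\cG^{ij}\p_j\theta$. By \eqref{G}, $X-X_0$ and its first derivatives are $O_*(\delta)$. Consider the current
\[
\mathcal J^i=e^{-\ve\theta}\big(2\cG^{ij}\p_jw\,Xw-X^i\cG(dw,dw)\big).
\]
The factor $e^{-\ve\theta}$ is comparable to $1$ on $\cD_S$. With $\mathcal L_X$ denoting the Lie derivative, direct differentiation gives
\begin{align*}
-e^{\ve\theta}\dive\mathcal J+2(\cG^{ij}\nabla^2_{ij}w)Xw
={}&\ve\big((Xw)^2-(X\theta)\cG(dw,dw)\big)+(\mathcal L_X\cG)(dw,dw)\\
&+(\dive X)\cG(dw,dw)-2(\nabla_i\cG^{ij})\p_jw\,Xw.
\end{align*}
By \eqref{G} and $X_0\delta=-\delta$, the right side equals
\[
\ve\big(w_s^2+\ve^6w_\alpha^2+\ve^3\delta\mu|\nabla_\omega w|^2\big)+\tfrac12\delta(\mu-X_0\mu)|\nabla_\omega w|^2
\]
plus a quadratic form in $dw$ whose coefficients are $O_*(\delta)$. The angular block of this error is $O_*(\delta^2)$. Indeed, it consists of a derivative of the angular block of $\cG_1$ and of products of two $O_*(\delta)$ factors. So the error is $O_*(\delta^{1/2})|dw|_\delta^2$. By \eqref{sign} and $\mu>0$, the right side is at least $c\ve^7|dw|_\delta^2$ when $m$ is large.

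By Lemma \ref{lem:W}, $\cG$ has signature $(+,-,-,-)$. Also
\[
\cG(ds,ds)=\tfrac12\delta\mu>0,\qquad \cG(d\theta,d\theta)=\ve^3+O_*(\delta)>0,\qquad \cG(ds,d\theta)=\tfrac12+O_*(\delta)>0.
\]
So $ds$ and $d\theta$ lie in the same timelike cone. For two such covectors $a$ and $b$, the energy density $2\cG(a,dw)\cG(b,dw)-\cG(a,b)\cG(dw,dw)$ is nonnegative. Hence the outward fluxes of $\mathcal J$ through $\{s=S\}$ and $\{\theta=2/\ve\}$ are nonnegative. The flux through $\{\alpha=-2\}$ is zero. The divergence theorem and Cauchy's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blow}]
Let $S$ be admissible. Let $\tilde Z$ stand for the fields $\p_s,\p_\alpha,\Omega$, and put
\[
\cE=\sum_{|I|\le10}\big\||d\tilde Z^IW|_\delta\big\|_{L^2(\cD_S)}.
\]
Apply $\tilde Z^I$ with $|I|\le10$ to \eqref{W-eq}. In each resulting term, at most one factor carries more than seven derivatives of $W$. By \eqref{BA2},
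\[
|\cG^{ij}\nabla^2_{ij}\tilde Z^IW|\le O_*(\delta)\Big(1+\sum_{1\le|J|\le11}|\tilde Z^JW|\Big).
\]
The $L^2(\cD_S)$ norm of the right side is at most $\ve^{m/2-n}(1+\cE)$, with an absolute $n$. The data on $\{s=-1\}$ have $L^2$ norm $O(\ve^{-1/2})$. Lemma \ref{lem:energy} gives
\[
\cE\le C\ve^{-7}\big(\ve^{-1/2}+\ve^{m/2-n}(1+\cE)\big).
\]
So $\cE\le C\ve^{-8}$ for large $m$. Integration in $\alpha$ yields $\|W\|_{H^{10}(\cD_S)}\le C\ve^{-9}$. The domains $\cD_S$ satisfy a uniform cone condition. Therefore
\begin{equation}\label{improved}
\|W\|_{C^7(\cD_S)}\le C\ve^{-9}\le\tfrac12\ve^{-10}.
\end{equation}

The admissible values of $S$ form an interval that contains $0$. It is open in $[0,S_*]$ by \eqref{improved}, \eqref{mu-inv} and the implicit function theorem. To see that it is closed, note that \eqref{BA2} and \eqref{dict} give
\[
|\sigma|\le C\ve^{-11}<t_1/8,\qquad 1-\beta s\psi_{\sigma\sigma}=\mu^{-1}\ge c\ve^{11}.
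\]
By assumption, $\psi$ is smooth on the compact set $\{-1\le s\le S_*,\ |\sigma|\le t_1/4\}$. Implicit differentiation thus bounds each derivative of $\sigma$ uniformly in the admissible $S$. So $\sigma$ extends smoothly to the endpoint of the interval.

Hence $S_*$ is admissible. The point $(S_*,\sigma_0,\omega_0)$ lies in $\cD_{S_*}$, and there \eqref{sign} gives
\[
\mu=1-S_*q_0+O(\ve^2)=-q_0+O(\ve^2)<0.
\]
This contradicts $\mu>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
For small $\ve$, the estimates of Section \ref{sec5} hold with $T=t_1$. Consider the region $\{-1\le s\le0,\ -3\le\sigma\le3/\ve\}$. There $r$ is comparable to $\ve^{-m}$, and
\[
\p_s=(t/r)R,\qquad \p_\sigma=\p_t-r^{-1}R.
\]
Since $3\kappa m<1$, \eqref{p3} gives the first bound in \eqref{data}. By \eqref{p3} and \eqref{V-psi},
\[
\psi_{\sigma\sigma}=V_u+O(r^{-1/2})=V_u+O(\ve^5).
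\]
Also $y=O(\ln(1/\ve))$, so Lemma \ref{lem:char} gives $|V_u|\le C\ve$. This proves the second bound in \eqref{data}.

Choose $\alpha_0\in[-2,1/\ve]$ and $\omega_0$ with $\Lambda(\alpha_0,\omega_0)=1/\tau_\ve$. The characteristic $U(\cdot\,;\alpha_0,\omega_0)$ reaches $t=t_1$ at a point with $\sigma_0=\alpha_0+o(1)$ and $y=\ln t_1+O(1)$. At that point, Lemma \ref{lem:char} yields
\[
q_0=\frac{\ve/\tau_\ve+O(\ve^2)}{1-\ve y/\tau_\ve+O(\ve^2y)},\qquad\text{so that}\qquad
\frac1{q_0}=\frac{\tau_\ve}\ve-\ln t_1+O(1).
\]
The constants are uniform, because $\tau_\ve\to\tau_0\in(0,\infty)$. Proposition \ref{prop:blow} applies with a fixed $K$ and gives
\[
\ln T_\ve\le\ln t_1+q_0^{-1}+1\le\tau_\ve/\ve+C.
\]
Together with \eqref{lower}, this proves \eqref{limit}. In the eventually periodic case, $(\tau_\ve-\tau_0)/\ve$ is bounded by Proposition \ref{prop:F}, and \eqref{twosided} follows.
\end{proof}

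\end{document}
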